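\documentclass[11pt,reqno]{amsbook}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Prob}[Thm]{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bU}{\mathbf U}
\newcommand{\tU}{\widetilde{\mathbf U}}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\al}{\alpha}
\newcommand{\vt}{\vartheta}
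\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}

\begin{document}
\frontmatter
\title{Double Hall Algebras of Noncommutative Curves and Drinfeld's
Presentation in All Affine Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the double spherical Hall algebra of the category of coherent
modules over an arbitrary hereditary order on a smooth projective curve over a
finite field. It is a quantum loop algebra whose Cartan data are given by the
local structure of the order and the zeta function of a division algebra. As a
consequence, Drinfeld's presentation of every quantum affine algebra, twisted
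or untwisted, is realized by coherent sheaves. This answers a question of Dou,
Jiang and Xiao for all affine types. The method rests on the description of the
double Hall algebra of a cyclic quiver by Chevalley generators and central
elements, due to Schiffmann, Hubery and Deng--Du--Fu.
\end{abstract}

\maketitle
\tableofcontents
\mainmatter

\chapter*{Introduction}

A quantum affine algebra has two presentations. The Drinfeld--Jimbo
presentation uses the affine Cartan matrix, and Drinfeld's presentation
\cite{Dr} uses currents attached to the finite one. The first has a Hall
algebra meaning in every type. By Ringel, Green and Xiao \cite{Ri,Gr,Xi}, it
describes the double composition algebra of a tame hereditary algebra over a
finite field. Dou, Jiang and Xiao \cite[Problem~1.1]{DJX} asked for the Hall
algebra meaning of the second, for quantum affine algebras and more generally
for quantum loop algebras.

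For the simply laced untwisted types the answer is known. Kapranov \cite{Ka}
and Baumann--Kassel \cite{BK} found the currents of $\widehat{\mathfrak{sl}}_2$
among the coherent sheaves on $\mathbb P^1$. Schiffmann \cite{S2} passed to
weighted projective lines, whose Cartan matrices are symmetric and star-shaped.
The double was then treated in \cite{DJX} and by Burban--Schiffmann \cite{BS}.
Curves of higher genus were studied by Schiffmann--Vasserot \cite{SV} and
Negu\c t--Sala--Schiffmann \cite{NSS} and, with parabolic structure, by Lin
\cite{Li}.

To our knowledge, no such realization has been given for the nine other families
$$B_l^{(1)},\ C_l^{(1)},\ F_4^{(1)},\ G_2^{(1)},\ A_{2l}^{(2)},\
A_{2l-1}^{(2)},\ D_{l+1}^{(2)},\ E_6^{(2)},\ D_4^{(3)}.$$
Cramer's theorem \cite{Cr} (see also \cite{BP}) compares the double Hall
algebras of derived equivalent categories, but it does not by itself produce
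the currents or their relations. The missing types require roots of different
lengths, currents whose modes lie in a proper subgroup of $\Z$ and, in type
$A_{2l}^{(2)}$, a vertex that is not of type $\mathfrak{sl}_2$. We obtain all of
these by allowing weighted points of any degree and by replacing the function
field with a division algebra.

First, let $\Lambda$ be any sheaf of hereditary orders on a smooth projective
curve over $\F_q$. We show that the double spherical Hall algebra of
$\Coh\Lambda$ is the quantum loop algebra of an explicit star-shaped datum
(Theorem~\ref{main}). The central vertex is governed by Hey's zeta function of
the division algebra, and each weighted point contributes an arm whose root
length and modes depend on its degree and local index.

Second, we exhibit for every affine type $\hg$ an order on $\mathbb P^1$ whose
double spherical Hall algebra is $\bU_v(\hg)$ (Theorem~\ref{affine}). The
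Drinfeld generators at the central vertex are the sums of standard line bundles
of a given degree. The other Drinfeld generators come from torsion sheaves.

The approach is taken from Deng, Du and Fu \cite{DDF}. Building on \cite{S1,H1,H2},
they split the double Hall algebra of a cyclic quiver into quantum affine
$\mathfrak{sl}_p$ and a polynomial algebra of central primitive elements, and they
use the action of those elements on tensor space by power sums. We apply this
splitting to the torsion sheaves at each weighted point. It places the Cartan
current of the central vertex inside quantum affine $\mathfrak{gl}_p$ and makes
all Cartan currents independent. Power sums are then used to move any relation
into the positive half of the double, where Green's form is positive definite.
The use of that positivity goes back to Sevenhant--Van den Bergh \cite{SVB}. The
Hecke operator computations follow the pattern of \cite{Ka}, and the last step of
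the injectivity proof is the usual argument with a Shapovalov form.

Chapter 1 collects the definitions and the results we quote. Chapter 2 gives a
criterion for a quantum loop algebra to embed in a double Hall algebra. In
Chapter 3 we construct the currents on a noncommutative curve and check the
criterion. Chapter 4 treats the affine types.

{\bf Problems.} For a general curve the quantum loop algebra is defined as a
quotient by the radical of an explicit pairing. We do not list generators of this
radical (Problem~\ref{prob}). In the affine types we identify the quotient with
the Drinfeld--Jimbo algebra itself.

{\bf Notational scheme.} We fix a prime power $q$ and put $v=\sqrt q>1$. Hall
algebras and quantum groups are defined over $\R$. An object and its class are
denoted by the same letter inside Euler forms and subscripts of $K$. We write
$[m]_u=(u^m-u^{-m})/(u-u^{-1})$.

\chapter{Preliminaries}

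We recall double Hall algebras in \S1.1 and quantum loop algebras in \S1.2. The
facts needed about quantum affine algebras are stated in \S1.3. In \S1.4 we attach
a loop datum to a hereditary order.

\section{Double Hall algebras}

Let $\cA$ be an $\F_q$-linear hereditary noetherian abelian category with finite
$\Hom$ and $\Ext^1$. Suppose given a homomorphism from $K_0(\cA)$ to a lattice $N$
through which the Euler form $\lr{\,,\,}$ factors, and let $(\,,\,)$ be the
symmetrized form. Suppose also given a homomorphism $|\cdot|$ from $N$ to a totally
ordered group such that $|M|>0$ for every object $M\ne0$.

The Hall algebra $H=H(\cA)=\bigoplus_{\beta\in N}H_\beta$ has a basis $\{u_M\}$ and
product $u_Mu_{M'}=v^{\lr{M,M'}}\sum_Rg^R_{M,M'}u_R$. Here $g^R_{M,M'}$ counts the
subobjects of $R$ isomorphic to $M'$ with quotient isomorphic to $M$. Put
$a_M=|\Aut M|$ and $E_M=a_Mu_M$. Green's form and coproduct are
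$$(E_M,E_{M'})=\delta_{M,M'}a_M,\qquad
\Delta(E_R)=\sum_{M\subset R}v^{\lr{R/M,M}}E_{R/M}K_M\otimes E_M .$$
The form is positive definite. The coproduct takes values in a completion, is
multiplicative, and is adjoint to the product once the $K$'s are set equal to $1$
\cite{Gr,S3}.

The double Hall algebra $\fD(\cA)$ is generated by two copies of $H$, with elements
$E_M$ and $F_M$, and by the group algebra $\R[N]=\bigoplus\R K_\al$. The relations
are $K_\al E_M=v^{(\al,M)}E_MK_\al$, $K_\al F_M=v^{-(\al,M)}F_MK_\al$, and
\begin{equation}\label{D}
\begin{split}
&\sum_{f:B\to A}v^{\lr{\cok f,\im f}+\lr{\im f,\ker f}}E_{\cok f}K_{\im f}F_{\ker f}\\
&\qquad=\sum_{g:A\to B}v^{\lr{\cok g,\im g}+\lr{\im g,\ker g}}F_{\cok g}K_{-\im g}E_{\ker g}
\end{split}
\end{equation}
for all objects $A,B$. It is $N$-graded and has an involution $\vt$ that exchanges
$E_M$ with $F_M$ and $K_\al$ with $K_{-\al}$. Multiplication gives a bijection
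\begin{equation}\label{tri}
H\otimes\R[N]\otimes\vt H\longrightarrow\fD(\cA);
\end{equation}
see \cite{Xi,S3,LP}.

Let $\mathbf 1$ be the generator of the module $\fD(\cA)/\sum_{B\neq0}\fD(\cA)F_B$,
which is $H\otimes\R[N]$ as a vector space. For $y\in H$ define $y^\dagger:H\to H$
by $(y^\dagger u,w)=(u,wy)$.

\begin{Lem}\label{verma}
For $y\in H_\beta$ and $u\in H$, the difference
$\vt(y)u\mathbf 1-y^\dagger(u)K_\beta\mathbf 1$ is a sum of terms
$u'K_\gamma\mathbf 1$ with $u'\in H$ and $|\gamma|<|\beta|$.
\end{Lem}

\begin{proof}
Take $y=E_B$ and $u=E_A$, and apply \eqref{D} to $\mathbf 1$. On the left only the
injective $f$ survive, and they contribute $E_B^\dagger(E_A)K_B\mathbf 1$. On the
right $g=0$ gives $F_BE_A\mathbf 1$. For $g\ne0$ the object $\cok g$ is a proper
quotient of $B$. By noetherian induction the corresponding term involves only
$K_\gamma$ with $|\gamma|\le|\cok g|-|\im g|<|B|$.
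\end{proof}

\section{Quantum loop algebras}

Let $I$ be a finite set, $Q=\bigoplus_{a\in I}\Z\al_a$, $Q_+=\sum\Z_{\ge0}\al_a$ and
$N=Q\oplus\Z\delta$. The image in $Q$ of an element of $N$ is called its
\emph{finite weight}.

\begin{Def}\label{datum}
A \emph{loop datum} consists of an integral symmetric form on $N$ with
$(\delta,-)=0$, positive integers $d_a$, and real numbers
$c_{ab}(r)=c_{ba}(r)=c_{ab}(-r)$ for $r\in\Z\setminus0$. Writing
$I_r=\{a\mid c_{aa}(r)\ne0\}$, we require:
\begin{itemize}
\item $d_a\mid r$ for $a\in I_r$, and $c_{ab}(r)=0$ unless $a,b\in I_r$;
\item the matrix $(c_{ab}(r))_{a,b\in I_r}$ is invertible;
\item there is $r_0>0$ such that $I_r=I$ whenever $r_0\mid r$.
\end{itemize}
\end{Def}

Let $\tU$ be the algebra generated by $\R[N]$, by $x^\pm_{a,k}$ for $k\in d_a\Z$, and
by $h_{a,r}$ for $a\in I_r$, with the relations below. Here $C=K_\delta$ and
$K_a=K_{\al_a}$, and $h_{a,r}=0$ for $a\notin I_r$.
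\begin{itemize}
\item[(R1)] $[K_\al,h_{a,r}]=0$ and
$K_\al x^\pm_{a,k}=v^{\pm(\al,\al_a)}x^\pm_{a,k}K_\al$;
\item[(R2)] $[h_{a,r},h_{b,s}]=\delta_{r,-s}\,c_{ab}(r)(C^r-C^{-r})$;
\item[(R3)] $[h_{a,r},x^+_{b,k}]=c_{ab}(r)C^{\min(r,0)}x^+_{b,k+r}$ and
$[h_{a,r},x^-_{b,k}]=-c_{ab}(r)C^{\max(r,0)}x^-_{b,k+r}$;
\item[(R4)] $[x^+_{a,k},x^-_{b,l}]=\delta_{a,b}
(C^{-l}\psi^+_{a,k+l}-C^{-k}\psi^-_{a,k+l})$, where
$$\psi^\pm_a(z)=\sum_m\psi^\pm_{a,m}z^m
=K_a^{\pm1}\exp\Bigl(\pm\sum_{r>0}h_{a,\pm r}z^{\pm r}\Bigr).$$
\end{itemize}
The algebra $\tU$ has an involution $\iota$ given by
$x^\pm_{a,k}\mapsto x^\mp_{a,-k}$, $h_{a,r}\mapsto-h_{a,-r}$ and
$K_\al\mapsto K_{-\al}$. Let $\bU^0$ be the algebra presented by the $K_\al$ and
$h_{a,r}$ and their relations in (R1) and (R2). It is a domain, equal to
$\R[h_{a,r}]_{r>0}\otimes\R[N]\otimes\R[h_{a,r}]_{r<0}$ as a vector space. Let $\fF$
be the free algebra on the letters $x_{a,k}=x^+_{a,k}$. Then
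$\tU=\fF\,\bU^0\,\iota(\fF)$.

Put $g_{ab}(z)=\sum_{s\ge0}g_{ab,s}z^s
=v^{(\al_a,\al_b)}\exp(\sum_{r>0}c_{ab}(r)z^r)$, so that
\begin{equation}\label{psix}
\psi_a^+(z)x_{b,k}=\sum_{s\ge0}g_{ab,s}z^sx_{b,k+s}\psi^+_a(z).
\end{equation}
Define operators $\partial_{b,l}$ on $\fF$ by
$$\partial_{b,l}(x_{a_1,k_1}\cdots x_{a_n,k_n})
=\sum_{i:\,a_i=b}\ \sum_{s_{i+1}+\dots+s_n=k_i-l}\
\prod_{j<i}x_{a_j,k_j}\prod_{j>i}g_{ba_j,s_j}x_{a_j,k_j+s_j},$$
where $s_j\ge0$. For $u\in\fF$ of length $n$ put
$$\lr{u,x_{b_1,l_1}\cdots x_{b_n,l_n}}=\partial_{b_1,l_1}\cdots\partial_{b_n,l_n}(u),$$
and let words of different lengths be orthogonal. Explicitly,
$$\lr{x_{a_1,k_1}\cdots x_{a_n,k_n},x_{b_1,l_1}\cdots x_{b_n,l_n}}
=\sum_{\sigma}\sum_{(s_{ij})}\prod_{(i,j)}g_{a_ia_j,s_{ij}}.$$
Here $\sigma$ runs over the permutations with $b_{\sigma(i)}=a_i$. The integers
$s_{ij}\ge0$ are indexed by the inversions $i<j$, $\sigma(i)>\sigma(j)$, and satisfy
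$k_i-l_{\sigma(i)}=\sum_js_{ij}-\sum_js_{ji}$. Replacing $\sigma$ by $\sigma^{-1}$
shows that the pairing is symmetric. It is also unchanged when $r_0$ is added to
every $k_i$ and $l_i$. Let $\fr\subset\fF$ be its radical.

\begin{Def}
The \emph{quantum loop algebra} $\bU$ of the datum is the quotient of $\tU$ by the
ideal generated by $\fr$ and $\iota(\fr)$.
\end{Def}

This is the usual construction, in which the two halves are shuffle algebras;
compare \cite{NSS}.

\section{Quantum affine algebras}

Let $\hg$ be of affine type $X^{(t)}$, with the form normalized so that the shortest
roots have square length $2$. Choose the node $0$ as in \cite{Da2}, so that $\al_0$
has coefficient $1$ in $\delta$, and let $I$ be the set of the other nodes. In type
$A_{2l}^{(2)}$ the diagram $I$ is then of type $B_l$. Put $d_a=t$ if $\al_a$ is a
long root of $I$ and the type is not $A_{2l}^{(2)}$, and $d_a=1$ otherwise. Define
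\begin{equation}\label{cab}
c_{ab}(r)=\frac{v^{s(\al_a,\al_b)}-v^{-s(\al_a,\al_b)}}{s},\qquad
s=\frac r{\max(d_a,d_b)},
\end{equation}
if $s$ is an integer, and $c_{ab}(r)=0$ if not. There is one exception: for the short
simple root $\al_a$ in type $A_{2l}^{(2)}$,
\begin{equation}\label{cA2}
c_{aa}(r)=(v^{2r}-v^{-2r})\bigl(v^{2r}+v^{-2r}-(-1)^r\bigr)/r .
\end{equation}

Let $\bU_v(\hg)$ be the Drinfeld--Jimbo algebra without degree operator, with
$\Delta(e_i)=e_i\otimes1+K_i\otimes e_i$ and
$\Delta(f_i)=f_i\otimes K_i^{-1}+1\otimes f_i$. The next theorem holds for any real
$v>1$. It is due to Drinfeld \cite{Dr}, Beck \cite{Be} and Damiani \cite{Da2,Da3};
part (4) is \cite[Prop.~7.1]{Da1}. We have absorbed the factors $v_a-v_a^{-1}$ into
$h_{a,r}$ and $x^-_{a,k}$.

\begin{Thm}\label{DBD}
The algebra $\bU_v(\hg)$ is generated by $\R[N]$ and elements $x^\pm_{a,k}$,
$h_{a,r}$ which satisfy {\rm(R1)--(R4)} and have the following properties.
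\begin{enumerate}
\item Multiplication identifies $\bU_v(\hg)$ with the tensor product of the
subalgebra generated by the $x^+_{a,k}$, of $\bU^0$, and of the subalgebra generated
by the $x^-_{a,k}$.
\item $x^+_{a,0}$ and $x^-_{a,0}$ are nonzero multiples of $e_a$ and $f_a$. For
$k\ge0$ and $r>0$, the elements $x^+_{a,k}$ and $h_{a,r}$ lie in the subalgebra
generated by the $e_i$.
\item The Chevalley involution sends $x^\pm_{a,k}$ and $h_{a,r}$ to nonzero multiples
of $x^\mp_{a,-k}$ and $h_{a,-r}$.
\item If $t=1$, then
$\Delta(h_{a,r})-h_{a,r}\otimes C^{\min(r,0)}-C^{\max(r,0)}\otimes h_{a,r}$ is a sum
of tensors whose first factor has finite weight in $-Q_+\setminus0$.
\end{enumerate}
\end{Thm}

Part (3) holds because the generators are built from Lusztig's braid operators, which
commute with the involution up to characters of the root lattice
\cite[37.2.4]{Lu}. All these properties survive the rescaling of $x^\pm_{a,k}$ and
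$h_{a,r}$ by $\tau^k$ and $\tau^r$, for $\tau\in\R^\times$.

We also use the Ringel--Green--Xiao theorem for a fixed $q$ \cite{Ri,Gr,Xi,SVB,DX}.
Let $\cA$ be the module category of a tame hereditary $\F_q$-algebra, or the category
of nilpotent representations of a cyclic quiver with at least two vertices. Then the
elements $u_S$, $\vt u_S$ for $S$ simple, together with $\R[N]$, generate a copy of
$\bU_v(\hg)$ in $\fD(\cA)$. They are the Chevalley generators up to scalars. Every
affine type occurs, for every $q$.

\section{Noncommutative curves and their loop data}

Let $X$ be a smooth projective geometrically connected curve of genus $g$ over $\F_q$,
with function field $F$. Let $D$ be a central division $F$-algebra of index $n$, and
let $\Lambda$ be a sheaf of hereditary $\mathcal O_X$-orders in a matrix algebra over
$D$. The category $\cA=\Coh\Lambda$ of coherent $\Lambda$-modules is hereditary and
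noetherian, with finite $\Hom$ and $\Ext^1$. For the facts recalled here see
\cite[Ch.~8, 9]{Re} and \cite{Ku}.

Let $x$ be a closed point of degree $d_x$. The completion $D_x$ is an
$m_x\times m_x$ matrix algebra over a division algebra of index $e_x=n/m_x$. The
maximal order $\mathfrak o_x$ of the latter has a residue field with $v_x^2$ elements,
where
$$v_x=v^{d_xe_x}.$$
The indecomposable projective $\Lambda_x$-modules form a chain
$\cdots\subset P_{x,0}\subset P_{x,1}\subset\cdots$ with simple quotients
$S_{x,j}=P_{x,j}/P_{x,j-1}$. The chain is periodic up to isomorphism. Its period $p_x$
is the \emph{weight} of $x$, and $x$ is \emph{weighted} if $p_x>1$. Any finite set of
weighted points, with any weights, occurs for a suitable $\Lambda$. The torsion
sheaves form a category $\cT=\bigoplus_x\cT_x$. The objects of $\cT_x$ are direct sums
of the uniserial modules $P_{x,j}/P_{x,i}$.

A \emph{line bundle} is a torsion-free sheaf whose generic fibre is simple. Its
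completion at $x$ is a sum of $m_x$ modules $P_{x,j}$. We call it \emph{standard} if
this sum is $P_{x,0}^{m_x}$ for every $x$, and we fix a standard line bundle $L_0$.

Put $I=\{*\}\sqcup\{xj\mid 1\le j<p_x\}$, $d_*=1$ and $d_{xj}=d_x$. By the product
formula for reduced norms there is a homomorphism $K_0(\cA)\to N$ with
$$L_0\mapsto\al_*,\qquad S_{x,j}\mapsto\al_{xj}\ \ (1\le j<p_x),\qquad
\textstyle\sum_{j=1}^{p_x}S_{x,j}\mapsto d_x\delta .$$
The Euler form factors through it. Indeed, with indices modulo $p_x$,
\begin{gather*}
\lr{L_0,S_{x,j}}=nd_x\delta_{j,0},\qquad\lr{S_{x,j},L_0}=-nd_x\delta_{j,1},\\
\lr{S_{x,i},S_{x,j}}=d_xe_x(\delta_{i,j}-\delta_{i,j+1}).
\end{gather*}
The sheaf $\mathcal End\,L_0$ is a maximal order. The Riemann--Roch theorem and the
discriminant formula \cite[(32.1)]{Re} therefore give
\begin{equation}\label{RR}
(\al_*,\al_*)=n^2\Bigl(2-2g-\sum_xd_x(1-1/e_x)\Bigr).
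\end{equation}
For $|\cdot|$ we take the pair (rank, degree), ordered lexicographically, with
$\deg S_{x,j}=d_x/p_x$ and $\deg L_0=0$.

The finite weight of a line bundle $L$ is $\al_*+\sum n_{xj}\al_{xj}$, where $n_{xj}$
is the number of summands $P_{x,i}$ of $L_x$ with $j\le i<p_x$. Thus the class of $L$
determines all its completions, and
\begin{equation}\label{types}
m_x\ge n_{x1}\ge n_{x2}\ge\dots\ge n_{x,p_x-1}\ge0 .
\end{equation}
Since $D$ is a division algebra, each class contains finitely many line bundles up to
isomorphism \cite[Ch.~IV]{We}. For a class $\beta$ of rank one we let $w_\beta$ be the
sum of the $u_L$ over the line bundles $L$ of class $\beta$.

Define $c_{ab}(r)$ by \eqref{cab} when $(a,b)\ne(*,*)$, and put
\begin{equation}\label{cstar}
c_{**}(r)=c_{**}(-r)=\frac{(v^{nr}-v^{-nr})^2}{r}
\sum_{x:\,d_x\mid r}\frac{d_x}{q^{e_xr}-1}\qquad(r>0).
\end{equation}
Equivalently, $g_{**}(z)=v^{(\al_*,\al_*)}\zeta_D(z)/\zeta_D(q^{-n}z)$, where
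$$\zeta_D(z)=\prod_x\prod_{i=0}^{m_x-1}\bigl(1-(q^{e_xi}z)^{d_x}\bigr)^{-1}$$
is Hey's zeta function of $D$.

\begin{Lem}\label{posdef}
Each matrix $(c_{ab}(r))_{a,b\in I_r}$ is positive definite. Hence these numbers form
a loop datum.
\end{Lem}

\begin{proof}
Let $r=sd_x>0$ with $x$ weighted, and put $u=v_x^s$. The block of the arm at $x$ is
$(u-u^{-1})/s$ times the tridiagonal matrix with diagonal entries $u+u^{-1}$ and
neighbouring entries $-1$. It is positive definite. The $(1,1)$ entry of its inverse is
$$\frac{s}{u-u^{-1}}\,\frac{[p_x-1]_u}{[p_x]_u}<\frac s{u^2-1}.$$
Since $c_{*,x1}(r)=-(v^{nr}-v^{-nr})/s$, this arm lowers the Schur complement of the
entry $(*,*)$ by less than $(v^{nr}-v^{-nr})^2/(s(u^2-1))$. This bound is the term of
$x$ in \eqref{cstar}. So the Schur complement is positive.
\end{proof}

We call this the \emph{loop datum of $\Lambda$} and write $\bU(\Lambda)$ for its
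quantum loop algebra.

\chapter{Quantum loop algebras inside double Hall algebras}

In this chapter $\cA$ is any category as in \S1.1, and we are given a loop datum on $N$
whose form is the symmetrized Euler form. We show in \S2.1 that the radical $\fr$
vanishes in $\fD(\cA)$ as soon as the currents are suitably placed. In \S2.2 we give a
condition under which nothing else vanishes.

\section{Green's form and the radical}

An $N$-graded homomorphism $\Phi:\tU\to\fD(\cA)$ fixing $\R[N]$ is called
\emph{positive} if the following holds for all $k\ge0$ and $r>0$:
\begin{itemize}
\item $X_{a,k}:=\Phi(x^+_{a,k})$ is a nonzero element of $H$, and
$\vt\Phi(x^-_{a,-k})$ is a nonzero multiple of it;
\item $\Phi(h_{a,r})$ and $\vt\Phi(h_{a,-r})$ lie in $H$.
\end{itemize}
Let $\fF_{\ge0}\subset\fF$ be the subalgebra generated by the $x_{a,k}$ with $k\ge0$.

\begin{Lem}\label{green}
Let $\Phi$ be positive. For every word $u'\in\fF_{\ge0}$ there is a scalar $\kappa$
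such that $(\Phi u,\Phi u')=\kappa\lr{u,u'}$ for all $u\in\fF_{\ge0}$.
\end{Lem}

\begin{proof}
Let $k,l\ge0$ and $y\in H$. Apply the relation
$$x^-_{a,-l}x^+_{b,k}=x^+_{b,k}x^-_{a,-l}
-\delta_{a,b}(C^l\psi^+_{a,k-l}-C^{-k}\psi^-_{a,k-l})$$
to $y\mathbf 1$, and compare the coefficients of $K_{\al_a+l\delta}$. By
Lemma~\ref{verma}, the term containing $\psi^-$ involves only $K_\gamma$ with
$$|\gamma|\le|(l-2k)\delta-\al_a|=|\al_a+l\delta|-2|\al_a+k\delta|<|\al_a+l\delta|,$$
so it does not contribute. Using Lemma~\ref{verma} for the other terms, we obtain a
scalar $\kappa_{a,l}$ such that
\begin{equation}\label{leib}
X_{a,l}^\dagger(X_{b,k}y)=X_{b,k}X_{a,l}^\dagger(y)
+\kappa_{a,l}\,\delta_{a,b}\,\Phi(\psi^+_{a,k-l})\,yK_a^{-1}.
\end{equation}

Let $\fm\subset H$ be the sum of the $H_\beta$ with $\beta\ne0$ and finite weight in
$-Q_+$. Put $W=\Phi(\fF_{\ge0})\fm$. The space $\fm$ is stable under $X_{a,l}^\dagger$
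and under $y\mapsto\Phi(\psi^+_{a,s})yK_a^{-1}$, and it contains
$\Phi(\psi^+_{a,s})K_a^{-1}$ for $s>0$. Iterate \eqref{leib} along a word and move
$\psi^+$ to the right by \eqref{psix}, which only raises modes. This gives
$$X_{a,l}^\dagger(W)\subset W,\qquad
X_{a,l}^\dagger(\Phi u)\equiv\kappa_{a,l}\Phi(\partial_{a,l}u)\pmod W
\quad(u\in\fF_{\ge0}).$$
The space $W$ is orthogonal to $1$, because $|M|>0$ for $M\neq0$. The lemma now follows
from
$$(\Phi u,X_{b_1,l_1}\cdots X_{b_n,l_n})
=(X_{b_1,l_1}^\dagger\cdots X_{b_n,l_n}^\dagger\Phi u,\,1).\qedhere$$
\end{proof}

The next proof uses power sums in the way that \cite[\S5.2]{DDF} uses them on tensor
space.

\begin{Prop}\label{radical}
A positive homomorphism kills $\fr$ and $\iota(\fr)$, and so factors through $\bU$.
\end{Prop}

\begin{proof}
If $u\in\fr\cap\fF_{\ge0}$, then $(\Phi u,\Phi u)=0$ by Lemma~\ref{green}. Hence
$\Phi u=0$.

Now let $u\in\fr$ be arbitrary of length $n$. On the words of length $n$, let $z_i$ be
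the operator that adds $r_0$ to the mode of the $i$-th letter. For $r=sr_0\ne0$ the
matrix $(c_{ab}(r))$ is invertible. So some linear combination $h$ of the $h_{a,r}$
satisfies $[h,x_{b,k}]=C^{\min(r,0)}x_{b,k+r}$ for all $b$. Then $\ad h$ acts on the
words of length $n$ as $C^{\min(r,0)}(z_1^s+\dots+z_n^s)$.

It follows that the kernel of $\Phi$ on these words is stable under all power sums. By
Newton's identities it is stable under $T^{-1}$, where $T=z_1\cdots z_n$. For large
$j$ we have $T^ju\in\fr\cap\fF_{\ge0}$, so $\Phi(T^ju)=0$. Therefore $\Phi u=0$.

Finally, $\vt\Phi\iota$ is also positive. Hence $\Phi(\iota\fr)=0$.
\end{proof}

\section{An embedding criterion}

\begin{Thm}\label{criterion}
Let $\Phi$ be positive, with image $B$, and put $\fn=\sum_{a,k}B\,\Phi(x^-_{a,k})$.
Suppose that $\Phi$ is injective on $\bU^0$ and that $\Phi(\bU^0)\cap\fn=0$. Then
$\Phi$ induces an isomorphism $\bU\cong B$, and multiplication
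$(\fF/\fr)\otimes\bU^0\otimes\iota(\fF/\fr)\to B$ is bijective.
\end{Thm}

\begin{proof}
We omit $\Phi$ from the notation. By Proposition~\ref{radical} the multiplication map
is defined. It is surjective and factors through a surjection onto $\bU$, so it suffices
to show that it is injective.

The relations give $B=\fF\bU^0+\fn$ and $\fn\bU^0\subset\fn$. Thus a homogeneous element
whose finite weight is not in $Q_+$ lies in $\fn$. An element $b$ of finite weight $0$ is
congruent modulo $\fn$ to a unique $\xi(b)\in\bU^0$.

Grade $\bU^0$ by giving each $K_a$ degree $1$, and $C$ and the $h_{a,r}$ degree $0$. Let
$u,u'\in\fF$ have length $n$ and finite weight $\nu$, with $u'$ of degree $\nu+l\delta$.
Commute the letters of $\iota(u')$ through $u$ by (R4), and move each $\psi^\pm$ to the
right. By \eqref{psix} we get
\begin{equation}\label{shap}
\xi(\iota(u')u)=(-1)^nK_\nu C^l\bigl(\lr{u,u'}+P\bigr)+(\text{terms of degree}<n),
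\end{equation}
where $P$ is a polynomial without constant term in the $h_{a,r}$ with $r>0$.

Suppose that $\sum_{t,s}u_t\,h_{ts}\,\iota(y_s)=0$ in $B$ is a nontrivial relation,
homogeneous for the finite weight. Here $h_{ts}\in\bU^0$, and $\{u_t\}$ and $\{y_s\}$
are finite homogeneous families in $\fF$, each linearly independent modulo $\fr$. Let
$\mu$ have minimal height among the finite weights of the $y_s$ that occur. Let $\nu$ be
the finite weight of the corresponding $u_t$.

Multiply the relation on the right by $y'\in\fF$ of finite weight $\mu$, and on the left
by $\iota(u')$ with $u'$ of finite weight $\nu$. If $y_s$ does not have finite weight
$\mu$, then $\iota(y_s)y'\in\fn$. Hence
$$\sum_{t,s}\xi(\iota(u')u_t)\,h_{ts}\,\xi(\iota(y_s)y')=0,$$
the sum being over the $u_t$ and $y_s$ of finite weights $\nu$ and $\mu$.

Let $u'$ and $y'$ run through homogeneous families dual to these $u_t$ and $y_s$ under
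the symmetric pairing $\lr{\,,\,}$. We obtain a matrix equation
$\mathsf P\,(h_{ts})\,\mathsf Q=0$ with $\mathsf P$ and $\mathsf Q$ square. By
\eqref{shap}, the top-degree parts of $\mathsf P$ and $\mathsf Q$ are $K_\nu$ and $K_\mu$
times matrices over the commutative ring $\R[C^{\pm1}][h_{a,r}]_{r>0}$. Their
determinants are nonzero, as one sees by setting $h_{a,r}=0$. Take the top-degree part of
the equation and multiply by the two adjugate matrices. Since $\bU^0$ is a domain, we get
$(h_{ts})=0$. This contradicts the choice of $\mu$.
\end{proof}

\begin{Coro}\label{DJ}
Let $\hg$ be of affine type, and suppose that the numbers of \S1.3 form a loop datum.
Then its quantum loop algebra is isomorphic to $\bU_v(\hg)$, by the map matching the
Drinfeld generators.
\end{Coro}

\begin{proof}
Realize $\bU_v(\hg)$ in the double Hall algebra of a tame hereditary algebra, and take
the dimension for $|\cdot|$. By Theorem~\ref{DBD}(2),(3), the Drinfeld generators define
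a positive homomorphism with image $\bU_v(\hg)$. By Theorem~\ref{DBD}(1) it satisfies the
hypotheses of Theorem~\ref{criterion}.
\end{proof}

The hypothesis of the corollary always holds, as we shall see in \S4.1.

\chapter{Drinfeld generators on a noncommutative curve}

Now $\cA=\Coh\Lambda$ as in \S1.4. We construct the currents of the arms in \S3.1 and
those of the central vertex in \S3.2. The relations between them are proved in \S3.3, and
the main theorem in \S3.4.

\section{Tubes and Schiffmann--Hubery generators}

\begin{Lem}\label{tube}
The Hall algebra $H(\cT_x)$, with its form and coproduct, is isomorphic to the Hall
algebra of nilpotent representations of the cyclic quiver with $p_x$ vertices over the
field with $v_x^2$ elements.
\end{Lem}

\begin{proof}
The objects of the two categories are indexed by the same multisegments. The twists by the
Euler form and the numbers $a_M$ agree.

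Let $M'\subset M$ be semisimple. The type of $M/M'$ is determined by the composition
factors of the modules $\rad^i(M/M')\cong\rad^iM/(M'\cap\rad^iM)$. It therefore depends
only on the position of $M'$ relative to the flag $(\soc M\cap\rad^iM)_i$ in each isotypic
component of $\soc M$. These components are vector spaces over a field with $v_x^2$
elements. So right multiplication by a semisimple object has the same matrix in both
algebras. The semisimple objects generate the Hall algebra of a cyclic quiver
\cite[\S1.4]{DDF}, and the lemma follows.
\end{proof}

Let $x$ be weighted, and let $\mathcal C_x\subset H(\cT_x)$ be the subalgebra generated by
the simple objects. By Lemma~\ref{tube} and \S1.3, the subalgebra $\bU_x\subset\fD(\cA)$
generated by $\mathcal C_x$, $\vt\mathcal C_x$ and the $K_{S_{x,j}}^{\pm1}$ is
$\bU_{v_x}(\widehat{\mathfrak{sl}}_{p_x})$. Its imaginary root is $d_x\delta$. We index its
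Drinfeld generators by multiples of $d_x$ and write them as $x^\pm_{xj,k}$ and $h_{xj,r}$.
They satisfy (R1)--(R4) for the datum of $\Lambda$. Algebras $\bU_x$ at different points
commute.

The theorem of Schiffmann and Hubery \cite{S1,H1}, in the form given in
\cite[\S\S1.4, 2.2]{DDF}, states that
\begin{equation}\label{SH}
H(\cT_x)=\mathcal C_x\otimes\R[z_{x,1},z_{x,2},\dots].
\end{equation}
Here $z_{x,s}$ is central in $H(\cT_x)$, has degree $sd_x\delta$, and is primitive:
$\Delta(z_{x,s})=z_{x,s}\otimes1+C^{sd_x}\otimes z_{x,s}$. By \eqref{D}, primitivity implies
that $z_{x,s}$ also commutes with the $F_{S_{x,j}}$. Hence $z_{x,s}$ and $\vt z_{x,s}$
commute with $\bU_x$.

Let $\cA^0\subset\cA$ consist of the objects $M$ with
$\Hom(M,S_{x,j})=\Ext^1(M,S_{x,j})=0$ for all $xj\in I$. It is closed under kernels,
cokernels and extensions. So $H(\cA^0)$ is a subalgebra of $H$ with its own coproduct
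$\Delta^0$. The line bundles in $\cA^0$ are the standard ones. Its torsion objects at $x$ are
the sums of the modules $T_{x,a}=P_{x,ap_x}/P_{x,0}$, and they form a category equivalent to
that of $\mathfrak o_x$-modules of finite length.

By the proof of Lemma~\ref{tube}, the Hall algebra of this category is the classical one. It
is a polynomial algebra on the $E_{T_{x,a}}$ \cite[Ch.~III]{Ma}. For every closed point $x$
define elements $\gamma_{x,s}$ by
$$Z_x(y)=\sum_{a\ge0}v_x^{-a}E_{T_{x,a}}y^a=\exp\Bigl(\sum_{s>0}\gamma_{x,s}y^s\Bigr).$$
The subobjects of $T_{x,a}$ in $\cA^0$ are the $T_{x,b}$ with $b\le a$. Therefore
$$\Delta^0Z_x(y)=\bigl(Z_x(y)\otimes1\bigr)\sum_bC^{bd_x}\otimes v_x^{-b}E_{T_{x,b}}y^b,$$
and $\gamma_{x,s}$ is primitive for $\Delta^0$. If $p_x=1$ we put $z_{x,s}=\gamma_{x,s}$ and
$\mathcal C_x=\R$, so that \eqref{SH} holds at every point.

The next statement is implicit in Hubery's formulas \cite{H2}. We give a direct proof.

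\begin{Prop}\label{span}
If $x$ is weighted and $r=sd_x>0$, then $\gamma_{x,s}$ is a linear combination of $z_{x,s}$
and the $h_{xj,r}$.
\end{Prop}

\begin{proof}
Call $y\in H(\cT_x)_{r\delta}$ \emph{triangular} if $\Delta(y)-y\otimes1-C^r\otimes y$ is a
sum of tensors whose first factor has finite weight in $-Q_+\setminus0$. The $p_x$ elements
$z_{x,s}$ and $h_{xj,r}$ are triangular by Theorem~\ref{DBD}(4). They are linearly independent
by \eqref{SH}.

A submodule of $T_{x,a}$ outside $\cA^0$ has finite weight in $Q_+\setminus0$. So
$\Delta Z_x(y)$ and $\Delta^0Z_x(y)$ agree modulo the tensors just described. These tensors
span an ideal in the algebra of tensors whose first factor has finite weight in $-Q_+$. Taking
logarithms shows that $\gamma_{x,s}$ is triangular.

It remains to show that the triangular elements span a space of dimension at most $p_x$. The
finite weight of a uniserial module is a positive root, zero, or a negative root. Order the
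uniserial modules so that these three kinds come in that order. The ordered products of
uniserial modules span $H(\cT_x)$, because such a product is a positive multiple of the direct
sum plus terms with smaller endomorphism rings.

Consider an ordered product of degree $r\delta$ with at least two factors. Its first factor has
finite weight in $Q_+$, so the product is orthogonal to every triangular element. A triangular
element is therefore determined by its pairings with the $p_x$ uniserial modules of class
$r\delta$.
\end{proof}

\section{The central vertex}

Put
$$x^+_{*,k}=w_{\al_*+k\delta},\qquad\mu_k=\sum_La_L^{-1},$$
where $L$ runs over the standard line bundles of degree $k$. A standard line bundle has
$(v_x^{2m_x}-1)/(v_x^2-1)$ subsheaves with quotient $T_{x,1}$. It is contained in the same number
of line bundles with quotient $T_{x,1}$. Counting pairs gives $\mu_k=\mu_{k-d_x}$. The degrees
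$d_x$ have greatest common divisor $1$, so $\mu_k=\mu>0$ is independent of $k$. Define
$$x^-_{*,k}=-\mu^{-1}\vt(x^+_{*,-k}).$$

For a standard line bundle $L$ consider the series
$$\Theta(z)=\sum_{r\ge0}\Theta_rz^r=\sum_Tv^{-n\deg T}\,|\Surj(L,T)|\,u_T\,z^{\deg T},$$
where $T$ runs over the torsion objects of $\cA^0$. It does not depend on $L$, and its
coefficients commute. Define $h_{*,\pm r}$ for $r>0$ by
$$\Theta(z)=\exp\Bigl(\sum_{r>0}h_{*,r}z^r\Bigr),\qquad h_{*,-r}=-\vt(h_{*,r}).$$

\begin{Lem}\label{R4}
Relation {\rm(R4)} holds for $a=b=*$. Moreover, for $r>0$,
\begin{equation}\label{hstar}
h_{*,r}=\sum_{x:\,r=sd_x}[m_x]_{v_x^s}\,\gamma_{x,s}.
\end{equation}
\end{Lem}

\begin{proof}
A nonzero map of line bundles is injective. So \eqref{D} gives, for standard $L$ and $L'$,
$$[E_L,F_{L'}]=-\sum_{0\ne f:L'\to L}v^{-n\deg\cok f}E_{\cok f}K_{L'}
+\sum_{0\ne g:L\to L'}v^{-n\deg\cok g}F_{\cok g}K_{-L}.$$
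Divide by $a_La_{L'}$, and sum over $L$ of degree $k$ and $L'$ of degree $-l$. For fixed $L$, the
first sum runs over the standard subsheaves of $L$ of degree $-l$. It therefore contributes
$-\mu\,\Theta_{k+l}K_*C^{-l}$. In the same way the second sum contributes
$\mu\,\vt(\Theta_{-k-l})K_*^{-1}C^{-k}$. This is (R4).

The series $\Theta(z)$ is the product over $x$ of the series $Y_{m_x}(v_x^{-m_x}z^{d_x})$, where
$$Y_m(y)=\sum_T|\Surj(\mathfrak o_x^m,T)|\,u_T\,y^{\operatorname{length}T}$$
and $T$ runs over the $\mathfrak o_x$-modules of finite length. Sort the surjections
$\mathfrak o_x^{m-1}\oplus\mathfrak o_x\to T$ by the image of the first summand. This gives
$Y_m(y)=Y_1(y)Y_{m-1}(v_x^2y)$. Also $Y_1(y)=Z_x(v_xy)$. Hence the factor at $x$ is
$\prod_{i=0}^{m_x-1}Z_x(v_x^{2i-m_x+1}z^{d_x})$, and \eqref{hstar} follows.
\end{proof}

The following consequence of the Jacobi identity will supply several constants.

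\begin{Lem}\label{jacobi}
Let $r\ne0$ be divisible by some $d_x$. Suppose that $h\in\fD(\cA)$ commutes with $\R[N]$ and
that, for all $k$,
$$[h,x^+_{*,k}]=\beta C^{\min(r,0)}x^+_{*,k+r},\qquad
[h,x^-_{*,k}]=-\beta'C^{\max(r,0)}x^-_{*,k+r}$$
with $\beta,\beta'\in\R$. Then $\beta'=\beta$ and
$[h,h_{*,s}]=\delta_{r,-s}\,\beta\,(C^r-C^{-r})$.
\end{Lem}

\begin{proof}
By applying $\vt$ we may assume $r>0$. Apply $\ad h$ to (R4) and put $m=k+l$. We get
$$C^{-l}[h,\psi^+_{*,m}]-C^{-k}[h,\psi^-_{*,m}]
=(\beta-\beta')C^{-l}\psi^+_{*,m+r}+(\beta'C^r-\beta C^{-r})C^{-k}\psi^-_{*,m+r}.$$
For $m=0$ this says $(\beta-\beta')\psi^+_{*,r}=0$. Since $\Theta_r\neq0$, we have $\beta=\beta'$.
The other values of $m$ now give $[h,\psi_*^+(z)]=0$ and
$[h,\psi_*^-(z)]=-\beta(C^r-C^{-r})z^{-r}\psi_*^-(z)$. Take logarithms.
\end{proof}

\begin{Prop}\label{centre}
Relations {\rm(R2)} and {\rm(R3)} hold for $a=b=*$, with $c_{**}(r)$ as in \eqref{cstar}.
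\end{Prop}

\begin{proof}
Let $\gamma=\gamma_{x,s}$, $r=sd_x$ and $m=m_x$, and let $L$ be a standard line bundle. Since
$\gamma$ is primitive for $\Delta^0$,
$$\Delta^0[\gamma,E_L]=[\gamma\otimes1+C^r\otimes\gamma,\ \Delta^0E_L].$$
This has no term whose second factor is a nonzero torsion sheaf. A sheaf $V\oplus T$, with $V$
torsion-free and $T\neq0$ torsion, contributes a term $E_VK_T\otimes E_T$ that no other sheaf
contributes. So $[\gamma,E_L]$ is supported on line bundles, and it equals the torsion-free part of
$\gamma E_L$.

The sheaves with nonzero torsion span a left ideal of $H$. For a torsion object $T$ of $\cA^0$, we
have modulo this ideal
$$E_T\,x^+_{*,k}\equiv\chi(E_T)\,x^+_{*,k+\deg T},\qquad
\chi(E_T)=v^{-n\deg T}|\Surj(L,T)| .$$
Hence $\chi$ is an algebra homomorphism, and $[\gamma,x^+_{*,k}]=\chi(\gamma)x^+_{*,k+r}$. For
$a\geq1$ we have $|\Surj(L,T_{x,a})|=v_x^{2ma}-v_x^{2m(a-1)}$. Therefore
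$$\chi(Z_x(y))=\frac{1-v_x^{-m-1}y}{1-v_x^{m-1}y},\qquad
\chi(\gamma)=\frac{v_x^{-s}(v_x^{ms}-v_x^{-ms})}{s}.$$
Now $v_x^{ms}=v^{nr}$ and $v_x^{2s}=q^{e_xr}$. So $[m]_{v_x^s}\chi(\gamma)$ is the term of $x$ in
\eqref{cstar}. By \eqref{hstar}, $[h_{*,r},x^+_{*,k}]=c_{**}(r)x^+_{*,k+r}$.

Next, for a torsion object $T$ of $\cA^0$, relation \eqref{D} reads
$$E_LF_T=\sum_{T'\subset T}F_{T/T'}K_{-T'}\sum_{g:L\twoheadrightarrow T'}v^{-n\deg T'}E_{\ker g},$$
with $T'\in\cA^0$. The right side depends linearly on $\Delta^0(E_T)$. So when $E_T$ is replaced by
$\gamma$, only $T'=0$ and $T'=T$ contribute. By Riedtmann's formula,
$$\sum_La_L^{-1}\sum_{g:L\twoheadrightarrow T}E_{\ker g}=\sum_{L'}\epsilon(T,L')\,u_{L'},$$
where $\epsilon(T,L')$ counts the classes in $\Ext^1(T,L')$ with torsion-free middle term. This
number is computed locally, so it is the same for all standard $L'$. Thus
$[x^+_{*,k},\vt\gamma]=\chi'C^{-r}x^+_{*,k-r}$ for a scalar $\chi'$ independent of $k$.

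Applying $\vt$ shows that $h_{*,r}$ satisfies the hypotheses of Lemma~\ref{jacobi}. This proves the
relations for $r>0$. Applying $\vt$ again gives them for $r<0$.
\end{proof}

\section{The action of an arm on line bundles}

\begin{Lem}\label{hecke}
Let $S$ be a simple sheaf at a weighted point, and let $\beta$ be the class of a line bundle. Then
$$u_Sw_\beta-v^{(S,\beta)}w_\beta u_S\in\R\,w_{\beta+S},\qquad
[\vt u_S,w_\beta]K_S\in\R\,w_{\beta-S}.$$
The two coefficients depend only on $\beta$ modulo $\delta$. The first is nonzero if the line bundles
of class $\beta+S$ have $S$ as a quotient.
\end{Lem}

\begin{proof}
An extension of $S$ by a line bundle $L$ is either split or a line bundle. The split part of $u_Su_L$
is $v^{(S,L)}u_Lu_S$. So the coefficient of a line bundle $L'$ in the first expression is
$v^{\lr{S,\beta}}$ times the number of subsheaves of $L'$ with quotient $S$.

By \eqref{D}, $[E_L,F_S]=\sum_{0\neq g:L\to S}v^{\lr{S,\ker g}}K_{-S}E_{\ker g}$. So the coefficient of
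$L'$ in the second expression is a fixed multiple of $|\Ext^1(S,L')|-1$. Both counts depend only on the
completion of $L'$, hence only on its finite weight.
\end{proof}

\begin{Prop}\label{arms}
Let $x$ be weighted. After a rescaling of the Drinfeld generators of $\bU_x$, relations
{\rm(R2)--(R4)} hold when one index is $*$ and the other is $xj$.
\end{Prop}

\begin{proof}
We write $j$ for $xj$, $d$ for $d_x$ and $m$ for $m_x$.

\emph{Step 1: the elements $h_{j,r}$.}
The Hopf algebra $\bU_x$ acts on $\fD(\cA)$ by the adjoint action. We have
$$\ad(e_i)w=e_iw-K_iwK_i^{-1}e_i,\qquad\ad(f_i)w=[f_i,w]K_i,$$
and $yw=\sum\ad(y_{(1)})(w)\,y_{(2)}$ for every $y\in\bU_x$. Let $\Omega$ be the span of the $w_\beta$
with $\beta\in\al_*+\Z\delta+\sum_j\Z\al_j$. By Lemma~\ref{hecke}, $\Omega$ is a submodule, and the shift
$w_\beta\mapsto w_{\beta+\delta}$ is an automorphism of it. For $m=1$ this is the natural module of
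\cite[\S3.5]{DDF}.

Let $\overline\Omega$ be the quotient of $\Omega$ in which the shift becomes trivial. It has a basis
indexed by the sequences \eqref{types} at $x$. Let $\bar w$ be the common image of the $x^+_{*,k}$. By
\eqref{types}, every element of $\bU_x$ with finite weight in $-Q_+\setminus0$ kills $x^+_{*,k}$. So does
$x^+_{j,l}$ for $j\ge2$. Thus $h_{j,r}\bar w=0$ for $j\ge2$.

The vectors of finite weight $\al_*+i\al_1$, for $0\le i\le m$, span a module for the currents of the
vertex $1$. It has dimension $m+1$ and lowest weight $-m$, so it is irreducible for the finite quantum
$\mathfrak{sl}_2$. By \cite{CP} it is an evaluation module. Hence, for some $\tau\in\R^\times$ and all
$s\neq0$,
$$h_{1,sd}\,\bar w=-\tau^s\,\frac{v_x^{ms}-v_x^{-ms}}{s}\,\bar w=\tau^sc_{1*}(sd)\,\bar w .$$
Rescale the Drinfeld generators so that $\tau=1$. Then
$\ad(h_{j,r})x^+_{*,k}=c_{j*}(r)x^+_{*,k+r}$ for all $j$. By Theorem~\ref{DBD}(4),
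$$[h_{j,r},x^+_{*,k}]=c_{j*}(r)C^{\min(r,0)}x^+_{*,k+r}.$$
Apply $\vt$ to this relation for $-r$, and use Theorem~\ref{DBD}(3). We see that $h_{j,r}$ satisfies the
hypotheses of Lemma~\ref{jacobi}. This proves (R3) and (R2) for $(a,b)=(j,*)$.

\emph{Step 2: relation {\rm(R4)}.}
Since $\ad(f_j)x^+_{*,k}=0$, we have $[x^+_{*,k},x^-_{j,0}]=0$ for all $k$. Applying $\ad h_{j,\pm d}$
repeatedly gives $[x^+_{*,k},x^-_{j,l}]=0$ for all $k$ and $l$, because $c_{jj}(d)\ne0$. Applying $\vt$
gives $[x^-_{*,k},x^+_{j,l}]=0$.

\emph{Step 3: the elements $h_{*,r}$.}
If $d\nmid r$, then $h_{*,r}$ has no component at $x$ by \eqref{hstar}, so it commutes with $\bU_x$.
Suppose that $d\mid r$. By \eqref{hstar}, Proposition~\ref{span} and, for $r<0$, Theorem~\ref{DBD}(3),
$$h_{*,r}=\sum_i\lambda_ih_{i,r}+(\text{an element commuting with }\bU_x)$$
for some $\lambda_i\in\R$. Put $\beta=\sum_i\lambda_ic_{ij}(r)$. Then (R3) holds for $(a,b)=(*,j)$ with
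$\beta$ in place of $c_{*j}(r)$, and $[h_{*,r},h_{j,-r}]=\beta(C^r-C^{-r})$. Comparing with (R2) from
Step 1 gives $\beta=c_{*j}(r)$.
\end{proof}

\section{The double spherical Hall algebra}

\begin{Def}
The \emph{spherical Hall algebra} of $\Lambda$ is the subalgebra of $H$ generated by the $w_\beta$, the
$\Theta_r$, and the simple sheaves at the weighted points. The \emph{double spherical Hall algebra}
$\fS(\Lambda)\subset\fD(\Coh\Lambda)$ is generated by this subalgebra, its image under $\vt$, and $\R[N]$.
\end{Def}

\begin{Thm}\label{main}
Let $\Lambda$ be any sheaf of hereditary orders as in \S1.4. The elements constructed in \S\S3.1--3.3 define
an isomorphism
$$\bU(\Lambda)\overset\sim\longrightarrow\fS(\Lambda).$$
In particular, up to isomorphism $\fS(\Lambda)$ depends only on $q$, the zeta function of $X$, and the
triples $(d_x,e_x,p_x)$ at the points where $e_xp_x>1$.
\end{Thm}

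\begin{proof}
By \S3.1, Lemma~\ref{R4} and Propositions~\ref{centre} and~\ref{arms}, we have a homomorphism
$\Phi:\tU\to\fD(\cA)$. It is positive, by Theorem~\ref{DBD}(2),(3) and the definitions in \S3.2.

Its image is contained in $\fS(\Lambda)$ and is stable under $\vt$. It contains the $\Theta_r$ and the
algebras $\bU_x$. Every line bundle contains a standard one with quotient supported at the weighted points.
So by Lemma~\ref{hecke} the image contains every $w_\beta$, and it equals $\fS(\Lambda)$.

It remains to check the hypotheses of Theorem~\ref{criterion}. Let $\mathfrak L^\pm$ be the algebra
generated by the $x^\pm_{xj,k}$ of all arms. Let $Z$ be the polynomial algebra on the $z_{x,s}$ for all
closed points $x$, and let $Z'$ be obtained from $Z$ by adjoining the $h_{xj,r}$ with $r>0$. Combining
\eqref{tri}, \eqref{SH} and Theorem~\ref{DBD}(1), we find that $Z'$ is a polynomial algebra and that
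\begin{equation}\label{levi}
\fD(\cT):=H(\cT)\otimes\R[N]\otimes\vt H(\cT)
=\mathfrak L^+\otimes\bigl(Z'\otimes\R[N]\otimes\vt Z'\bigr)\otimes\mathfrak L^- .
\end{equation}

For $r>0$, each $h_{a,r}$ is a linear form in the generators of $Z'$, by \eqref{hstar} and
Proposition~\ref{span}. For fixed $r$ these forms are linearly independent, by (R3) and
Lemma~\ref{posdef}. For different $r$ they have different degrees. Hence they are algebraically
independent, and the same holds for $r<0$. So $\Phi$ embeds $\bU^0$ in the middle factor of \eqref{levi}.

Let $J$ be the left ideal of $\fD(\cA)$ generated by the $F_M$ with $M$ of positive rank. By \eqref{tri},
$J\cap\fD(\cT)=0$, and $J$ contains every homogeneous element of negative rank. The part of $\fn$ of finite
weight $0$ is spanned by products $uhy$. Here $u$ is a word in the $x^+$, $h\in\bU^0$, and $y$ is a nonempty
word in the $x^-$.

If $y$ contains a letter $x^-_{*,k}$, then $uhy\in J$. If it does not, then $u$ contains no letter
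$x^+_{*,k}$, and $uhy\in\mathfrak L^+\bU^0\mathfrak L^-_{>0}\subset\fD(\cT)$, where $\mathfrak L^-_{>0}$ is
the span of the nonempty words. Consequently
$\bU^0\cap\fn\subset\bU^0\cap\mathfrak L^+\bU^0\mathfrak L^-_{>0}$, and this is zero by \eqref{levi}.
Theorem~\ref{criterion} now applies.

The last assertion holds because the loop datum depends only on the data listed.
\end{proof}

\chapter{The quantum affine algebras}

We now take $X=\mathbb P^1$ and choose $\Lambda$ so that its loop datum is that of a given affine type.

\section{The realization}

Central division algebras over $F=\F_q(t)$ are classified by their local invariants, which may be prescribed
subject to having sum zero \cite[\S32]{Re}. Let $D_n$ be the algebra with invariant $1/n$ at $0$, invariant
$-1/n$ at $\infty$, and no other ramification. Thus $D_1=F$. Let $D'$ be the quaternion algebra ramified at
$\infty$ and at one point of degree $2$.

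In the table below each weighted point is recorded as $(d_x,e_x;p_x)$. An entry with $p_x=1$ is to be
omitted. The required points exist for every $q$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Type of $\hg$ & $D$ & Weighted points\\
\hline
$A_l^{(1)}$ & $F$ & $(1,1;l)$\\
$D_l^{(1)}$ & $F$ & $(1,1;2),\ (1,1;2),\ (1,1;l-2)$\\
$E_l^{(1)}$ & $F$ & $(1,1;2),\ (1,1;3),\ (1,1;l-3)$\\
$B_l^{(1)}$ & $D_2$ & $(1,1;2),\ (1,2;l-1)$\\
$C_l^{(1)}$ & $D_2$ & $(1,1;l)$\\
$F_4^{(1)}$ & $D_2$ & $(1,1;3),\ (1,2;2)$\\
$G_2^{(1)}$ & $D_3$ & $(1,1;2)$\\
$A_{2l-1}^{(2)}$ & $F$ & $(1,1;l-1),\ (2,1;2)$\\
$D_{l+1}^{(2)}$ & $F$ & $(2,1;l)$\\
$E_6^{(2)}$ & $F$ & $(1,1;2),\ (2,1;3)$\\
$D_4^{(3)}$ & $F$ & $(3,1;2)$\\
$A_{2l}^{(2)}$ & $D'$ & $(1,2;l)$\\
\hline
\end{tabular}
\end{center}

\begin{Thm}\label{affine}
Let $\hg$ be of any affine type, and let $\Lambda$ be as in the table. There is an isomorphism
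$\bU_v(\hg)\cong\fS(\Lambda)$ with the following properties.
\begin{enumerate}
\item The generator $x^+_{*,k}$ corresponds to the sum of the standard line bundles of degree $k$.
\item The series $\psi_*^+(z)$ corresponds to $K_*\Theta(z)$.
\item The generators on the arm at $x$ correspond to Drinfeld generators of the algebra $\bU_x$ attached to
the torsion sheaves at $x$.
\end{enumerate}
\end{Thm}

\begin{proof}
We show that the loop datum of $\Lambda$ is the one attached to $\hg$ in \S1.3. The latter is then a loop
datum by Lemma~\ref{posdef}, and the theorem follows from Corollary~\ref{DJ} and Theorem~\ref{main}.

For $D=D_n$, formula \eqref{RR} gives $(\al_*,\al_*)=2n$. The sum in \eqref{cstar} is
$$\frac{q^r-1}{q^r-1}+\frac2{q^{nr}-1}=\frac{q^{nr}+1}{q^{nr}-1}.$$
Hence $c_{**}(r)=(v^{2nr}-v^{-2nr})/r$, which agrees with \eqref{cab}.

Now let $D$ be any quaternion algebra over $F$, and let $R_r$ be the number of $\F_{q^r}$-points of
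$\mathbb P^1$ above its ramified points. The sum in \eqref{cstar} is
$$\frac{q^r+1-R_r}{q^r-1}+\frac{R_r}{q^{2r}-1},$$
and therefore
\begin{equation}\label{quat}
c_{**}(r)=(q^r-q^{-r})(q^r+q^{-r}+2-R_r)/r .
\end{equation}
For $D'$ we have $R_r=2+(-1)^r$, and \eqref{RR} gives $(\al_*,\al_*)=2$. So \eqref{quat} is the exceptional
value \eqref{cA2}.

A weighted point $(d,e;p)$ contributes a chain of type $A_{p-1}$. Its roots have square length $2de$, its
modes lie in $d\Z$, and it is attached to the centre by $(\al_*,\al_{x1})=-nd$. Reading off the table, we get
the following diagrams.
\begin{itemize}
\item The first three rows give $A_l$, $D_l$ and $E_l$, with all $d_a=1$.
\item The next four rows give $B_l$, $C_l$, $F_4$ and $G_2$, with $\al_*$ long and all $d_a=1$.
\item The next four rows give $C_l$, $B_l$, $F_4$ and $G_2$, with $\al_*$ short. Here $d_a=2,2,2,3$
respectively on the long roots, and $d_a=1$ on the short roots.
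\item The last row gives $B_l$, with $\al_*$ short and all $d_a=1$.
\end{itemize}
These are the diagrams and the integers $d_a$ of the types listed. In both data, all entries $c_{ab}(r)$ with
$(a,b)\neq(*,*)$ are given by \eqref{cab}.
\end{proof}

\begin{Rem}
The first three rows are the cases treated in \cite{S2,DJX,BS}. The other nine are the families listed in the
Introduction.
\end{Rem}

\section{Beyond the affine types}

Theorem~\ref{main} applies to all weights. For $D=D_n$ with rational weighted points, the datum is the
untwisted affinization of a star-shaped symmetrizable Cartan matrix with a long central root. If $n>1$ and some
weighted point is unramified, this matrix is not symmetric. Weighted points of higher degree give twisted
affinizations. More ramification changes the central vertex itself, as the next example shows.

\begin{Example}
Let $q\ge3$, and let $\Lambda$ be a maximal order in the quaternion algebra over $\F_q(t)$ ramified at four
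rational points. Then $(\al_*,\al_*)=0$, and \eqref{quat} gives
$$c_{**}(r)=(1-q^{-2r})(q^r-1)^2/r .$$
This is also the datum of an elliptic curve over $\F_{q^2}$ whose two Frobenius eigenvalues equal $q$. By
Theorem~\ref{main}, the two double spherical Hall algebras are isomorphic.
\end{Example}

\begin{Prob}\label{prob}
For an arbitrary $\Lambda$, describe generators of the ideal $\fr$ in terms of $\zeta_D$ and the triples
$(d_x,e_x,p_x)$. For $\Lambda=\mathcal O_X$ this is done in \cite{NSS}.
\end{Prob}

\backmatter
\end{document}
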